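# Exact Control of a Reconfigurable Waveguide Array using a Linear Number of Sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconfigurable waveguide arrays process light without interferometer meshes, but they are hard to control. Their couplings cannot be switched off, their tuning range is limited, and every section couples each input to each output. We determine how large an array must be to implement every gate under these constraints. We prove that every $n\times n$ unitary is implemented *exactly* by $O(n)$ identical sections whose length does not depend on $n$. The couplings stay fixed, and the propagation constants are tuned within an arbitrarily small fixed range. Both the number of sections and the total length are optimal up to constant factors. The best previous theorem for this architecture is approximate: it guarantees error $\epsilon$ with $O(n^6/\epsilon)$ sections and does not limit the tuning range. Our result is asymptotic, and its constants are not practical.

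## I. Introduction

Many tasks in optical information processing call for a chip that can be programmed to apply any unitary to $n$ modes. There are three main approaches to building one.

The first is a mesh of Mach-Zehnder interferometers. It is exactly universal at depth $O(n)$ [1, 2], but the waveguides must be bent apart between couplers. The second alternates fixed multimode mixers with layers of uncoupled phase shifters. Its universality is supported numerically for generic mixers [3], and linear depth is proved when the mixer is the discrete Fourier transform [4, 5]. The third keeps the waveguides coupled along the whole chip and tunes the Hamiltonian electrically. It avoids internal bends, but no part of the chip acts on a mode in isolation.

This paper concerns the third approach. Youssry, Chapman, Peruzzo, Ferrie and Tomamichel [6] introduced a graybox model of such a chip, together with a neural controller that searches for voltages realizing a target gate. In their three-waveguide simulations the controller approximated several gates but failed to exchange the first two waveguides. They left open which gates are attainable with limited voltages. The method was later demonstrated experimentally [7], and larger arrays have been programmed in simulation by blackbox training [8]. These methods do not guarantee that a given target can be reached.

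The closest result to ours is due to Youssry and Peruzzo [9]. They proved that a cascade of $O(n^3N)$ sections approximates any gate with error $O(n^3/N)$, which means $O(n^6/\epsilon)$ sections for error $\epsilon$. Their construction tunes both couplings and propagation constants, requires only that they be positive, and uses long sections obtained from quantum recurrence. They raised the question of tighter bounds.

The same Hamiltonian has been studied in quantum control. Lee, Arenz, Burgarth and Rabitz [10] bound the time needed for any gate by $O(n^3)$, on any connected graph, using diagonal controls. On a chain, their decoupling can be combined with a mesh to give linear time, but it requires unbounded amplitudes and infinitely fast switching. Weak resonant control of multimode waveguides has been analyzed within the rotating-wave approximation [11], and suitable meshes are known to need only small phase shifts on average [12]. Our proof makes use of both of these ideas.

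We show that fixed couplings and a small tuning range cost only a constant factor relative to an ideal mesh, with no loss of accuracy. We take a calibrated model of the chip as given, so our contribution is to the control problem of [6] and not to its learning problem.

Section II describes the chip and the obstacles to controlling it. Section III builds the operations we need. Section IV proves the main theorem and matching lower bounds, and Section V concludes. Appendix A contains the construction of one pulse.

## II. Problem Setup

We first fix the model and notation, and then list the difficulties that a construction has to overcome.

### A. Chip model

The state $|j\rangle$, $1\le j\le n$, describes a photon in waveguide $j$. The chip consists of $K$ sections of equal length $l$. Each has a Hamiltonian

$$\beta_0 I+C\sum_{j=1}^{n-1}\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big)+D,\qquad \|D\|\le\delta. \tag{1}$$

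Here $\beta_0$ and $C>0$ are fixed, and the real diagonal matrix $D$, called the potential, is chosen separately for each section. Matrix norms are operator norms unless stated otherwise.

This is a restriction of the models in [6, 9]. In [6], the voltage $\Delta V_j$ across waveguide $j$ shifts its propagation constant linearly. The coupling is $C_0+\Delta C_1\Delta V_{j,j+1}+\Delta C_2(\Delta V_j+\Delta V_{j+1})$, where $\Delta V_{j,j+1}$ is the voltage across the gap. The choice $\Delta V_{j,j+1}=-(\Delta C_2/\Delta C_1)(\Delta V_j+\Delta V_{j+1})$ holds every coupling at $C_0$. Any positive limit on the voltage between adjacent electrodes therefore gives some $\delta>0$ independent of $n$.

The term $\beta_0I$ contributes a known global phase, which we absorb in the target. We choose units with $C=1/2$ and write $H_0$ for the coupling term, so that $\|H_0\|\le1$. A *section* is then a matrix

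$$U(D)=e^{-il(H_0+D)},\qquad\|D\|\le\delta .$$

We assume $l\le1$ and refer to propagation distance as time. Products act from right to left.

A matrix has *bandwidth* $d$ if its entries vanish for $|j-j'|>d$. The blocks of a block-diagonal matrix are always intervals of sites. A *layer* is a block-diagonal unitary with blocks of size at most two. Constants in $O(\cdot)$ never depend on $n$ or on the target.

We will use the following locality bound. In the Dyson expansion in powers of $H_0$, the term of order $m$ has bandwidth $m$. Hence a product of sections of total length $T$ lies within

$$\sum_{m>d}T^m/m! \tag{2}$$

of a matrix of bandwidth $d$.

### B. Control challenges

1. **The coupling cannot be overpowered.** We allow $\delta\ll C$, so neither strong detuning nor fast decoupling pulses are available.

2. **Accurate layers are expensive.** A mesh has order $n$ layers, so simulating it requires an error per layer that shrinks with $n$. The cost of our layers grows with their accuracy, and we can afford only $o(n)$ of them.

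3. **The sections must be used efficiently.** A target has $n^2$ parameters and a section has $n$. A constant fraction of all the controls must therefore carry information about the target.

4. **Exactness is a global condition.** A section has small long-range entries, and in the end all of them must be accounted for.

## III. Methods

We first implement any layer to accuracy $n^{-20}$ at a cost that is a tiny power of $n$. We use these layers sparingly. Most sections instead carry out free propagation or weakly perturbed propagation. The former moves blocks of modes, and the latter applies gates close to the identity. We then show that a general target can be reduced almost entirely to these two operations.

In every construction the number of sections is independent of the gate being implemented.

### A. Reversing the propagation

Let $S=\mathrm{diag}((-1)^j)$, so that $SH_0S=-H_0$. This identity underlies image reconstruction in segmented arrays [13], but here $S$ must itself be synthesized.

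Call a section *staggered* if $D=uS$ with $|u|\le\delta$. If $H_0v=\omega v$ with $\omega>0$, a staggered section acts on the span of $v$ and $Sv$ as

$$e^{-il(\omega\sigma_z+u\sigma_x)}. \tag{3}$$

Its action on $\ker H_0$ is a restriction of the case $\omega=0$. An error bound for products of the matrices (3) that is uniform in $\omega\in[-1,1]$ therefore holds on the chip for every $n$.

**Lemma 1.** *For every $\epsilon_0>0$ and all sufficiently small $l$, there is a finite sequence of controls $|u|\le\delta$ whose product $P(\omega)$ of matrices (3) satisfies $|P_{11}(\omega)|\le\epsilon_0$ for all $\omega\in[-1,1]$.*

The proof is in Appendix A. It gives no bound on the length of the sequence. We need the lemma only for one fixed $\epsilon_0$, because the accuracy can then be amplified. The amplification is in the spirit of concatenated decoupling [14] and inverse-free compilation [15].

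**Lemma 2.** *For every $\alpha>0$ and all sufficiently small $l$, the inverse of any staggered section is approximated to any accuracy $\epsilon\in(0,1)$ by a product of $O(\epsilon^{-\alpha})$ staggered sections.*

*Proof.* We work in $SU(2)$, uniformly in $\omega$. The constants in the error estimates of this proof are absolute.

Take $l(1+\delta)\le\epsilon_0$. Let $P$ consist of the given section followed by the sequence of Lemma 1. Then $|P_{11}|\le2\epsilon_0$, and so

$$P\sigma_zP^{-1}=-\sigma_z+O(\epsilon_0),\qquad P^2=-I+O(\epsilon_0).$$

Reversing the signs of all controls in a sequence $Q$ produces $Q^\flat=\sigma_zQ\sigma_z$. Thus $Q_0=P^\flat P=I+O(\epsilon_0)$.

Suppose that $Q_j$ begins with $P$ and that $e_j=\|Q_j-I\|=O(\epsilon_0)$. The off-diagonal errors cancel to first order in

$$Q'=Q_j^\flat Q_j=I+i\gamma\sigma_z+O(e_j^2),\qquad|\gamma|\le2e_j .$$

Write $Q'=RP$. The cyclically shifted sequence is also a product of sections, and it satisfies

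$$PR=PQ'P^{-1}=I-i\gamma\sigma_z+O(\epsilon_0e_j).$$

Hence $Q_{j+1}=(PR)Q'$ begins with $P$, is four times as long as $Q_j$, and has $e_{j+1}=O(\epsilon_0e_j)$.

For small $\epsilon_0$ we obtain $e_j\le(c\epsilon_0)^{j+1}$ with an absolute constant $c$. Choose $\epsilon_0$ so that $c\epsilon_0\le4^{-1/\alpha}$. Deleting the first section of $Q_j$ leaves an approximation of its inverse with error $e_j$. ∎

### B. Accurate layers

**Lemma 3.** *For every $\alpha>0$ and all sufficiently small $l$, any layer is approximated to any accuracy $\epsilon\in(0,1)$ by a product of $O(\epsilon^{-\alpha})$ sections. For a diagonal layer $e^{-iD}$ with $\|D\|\le\pi$, the controls can be chosen continuous in $D$.*

*Proof.* We first allow inverse sections and remove them afterwards. Let $D$ be real and diagonal with $\|D\|\le\pi$. Define

$$\gamma(t)=U(0)^{-1}U(tD),\qquad\sigma(\nu)=\int_0^le^{i\nu\tau}d\tau .$$

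Then $\gamma'(0)=-i\sigma(\mathrm{ad})D$, where $\mathrm{ad}=[H_0,\cdot\,]$ has spectrum in $[-2,2]$.

Let $\mu(\nu)$ be either $1$ or $i\nu$. Multiply $\mu/\sigma$ by a smooth even cutoff that equals one on $[-2,2]$ and is supported in $(-3,3)$. Expanding in a Fourier series of period $2\pi/l$ gives real, rapidly decreasing coefficients $c_m$ with

$$\sigma(\nu)\sum_mc_me^{iml\nu}=\mu(\nu),\qquad|\nu|\le2 .$$

Set

$$\Gamma(t)=\prod_{|m|\le M}U(0)^{-m}\gamma(c_mt)U(0)^m .$$

For every fixed $p$ we have $\Gamma'(0)=-i\mu(\mathrm{ad})D+O(M^{-p})$. Since $\sum|c_m|<\infty$, each derivative of $\Gamma$ is bounded independently of $M$ and $n$.

We raise the order by the standard symmetric composition [16]:

$$\Gamma_2(t)=\Gamma(t/2)\Gamma(-t/2)^{-1},\qquad\Gamma_{p+2}(t)=\Gamma_p(at)\,\Gamma_p((1-2a)t)\,\Gamma_p(at),$$

where $a=(2-2^{1/(p+1)})^{-1}$. Each $\log\Gamma_p(t)$ is odd in $t$, and this choice of $a$ cancels the term of order $p+1$. Thus $\Gamma_p(t)=e^{t\Gamma'(0)}+O(|t|^{p+1})$ for even $p$, and

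$$\Gamma_p(1/M)^M=e^{-i\mu(\mathrm{ad})D}+O(M^{-p}).$$

This word has $O(M^3)$ letters, each a section or an inverse section. Its potentials are multiples of $D$, and their norms are below $\delta$ for large $M$. With $\eta=3/p$, we have approximated both $e^{-iD}$ and $e^{[H_0,D]}$ within $\epsilon$ by $O(\epsilon^{-\eta})$ letters.

For $D=\pm\pi S/2$ all letters are staggered, so Lemma 2 supplies their inverses. This implements $\mp iS$. Every other inverse section is then supplied by

$$U(D)^{-1}=(iS)\,U(-D)\,(-iS).$$

Use accuracy $\epsilon^2$ for the gates $\pm iS$, and apply Lemma 2 with exponent $\eta$ and accuracy $\epsilon^4$. The total error is $O(\epsilon)$ and the number of sections is $O(\epsilon^{-7\eta})$. We take $p$ large enough that $7\eta\le\min(\alpha,1)$.

Finally, $[H_0,D]$ is real, antisymmetric and tridiagonal, with $(j,j+1)$ entry $(D_{j+1}-D_j)/2$. Given angles $\theta_j\in[0,\pi/2]$ on disjoint bonds, let $D$ jump by $\pm2\theta_j$ on those bonds and be constant elsewhere. The signs can be chosen successively to keep $\|D\|\le\pi$. Then $e^{[H_0,D]}$ consists of rotations by $\pm\theta_j$. Every layer is such a matrix between two diagonal unitaries. ∎

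### C. Length scales and wave packets

Fix $l$ small enough for Lemma 3 with $\alpha=1/8000$. For the rest of Section III, assume that $n$ exceeds a sufficiently large constant. We use three scales:

- $w$ is the largest power of 4 not exceeding $n^{1/200}$.
- $s=w^{3/2}$.
- $B$ is the largest power of 4 not exceeding $n^{1/2}$.

Then $w$ divides $s$, and $s$ divides $\sqrt B$.

We say that a unitary *costs* $O(T)$ if it lies within $O(n^{-19})$ of a product of $O(T)$ sections. A quantity is *negligible* if it is $O(n^{-M})$ for every $M$.

By Lemma 3, a layer is implemented within $n^{-20}$ by $O(\sqrt w)$ sections. Every $d\times d$ unitary is a product of $O(d)$ layers [2]. Therefore

$$\text{a block-diagonal unitary with blocks of size at most }d\text{ costs }O(d\sqrt w). \tag{4}$$

In particular, blocks of size $O(w)$ cost $O(s)$. If $T$ is a positive multiple of $l$, then both $e^{-iTH_0}$ and $e^{iTH_0}=Se^{-iTH_0}S$ cost $O(T+s)$.

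We treat the ends of the chip by the method of images. Let $H$ be the coupling Hamiltonian on $\mathbb Z$. Under the transform $\hat\phi(p)=\sum_j\phi(j)e^{-ipj}$ it becomes multiplication by $\cos p$. Define $J|j\rangle=\pm|j'\rangle$ if $j\equiv\pm j'\pmod{2n+2}$ with $1\le j'\le n$, and $J|j\rangle=0$ if $n+1$ divides $j$. Then

$$JH=H_0J .$$

The map $J$ is a contraction on $\ell^1$ and fixes vectors supported on the chip. If $D$ is diagonal and summable, then $JDJ^\dagger$ is diagonal.

Fix a smooth real function $f$, vanishing outside $(0,1)$, with $\sum_{m\in\mathbb Z}f(y+m/2)^2=1$ for all $y$. For an integer $x$ and a momentum $k$ in the grid $(4\pi/w)\mathbb Z$ modulo $2\pi$, define the packet

$$\phi_{x,k}(j)=\sqrt{2/w}\;f\!\left(\frac{j-x}{w}\right)e^{ikj}.$$

It is supported in $\{x+1,\dots,x+w\}$. Packets with the same $x$ are orthonormal, as one sees by grouping the sites modulo $w/2$.

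The $r$th derivative of $e^{ipx}\hat\phi_{x,k}(p)$ is $O(w^{r+1/2})$. Since $f$ is smooth, summation by parts shows that this function and each of its derivatives are negligible wherever $|p-k|\ge w^{-3/4}$.

It follows that, for $t=O(s)$ and up to an error negligible in $\ell^1$,

$$e^{-itH}\phi_{x,k}\text{ is supported within distance }2w\text{ of }x-t\sin k. \tag{5}$$

Indeed, we may insert a smooth momentum cutoff of width $O(w^{-3/4})$ around $k$. Remove from $t\cos p$ its constant and linear Taylor terms at $k$. The remaining multiplier, including the cutoff, has $r$th derivative $O(w^{3r/4})$, because $t=O(w^{3/2})$. The convolution kernel of the cut-off evolution is therefore $O\big((w^{3/4}/|j+t\sin k|)^r\big)$ for every $r$, which gives (5).

### D. Moving blocks of modes

**Lemma 4.** *Given disjoint intervals of length $2s$, the permutation that exchanges the two halves of each interval, preserving the order within each half, costs $O(s)$.*

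*Proof.* For $1\le i\le w/64$, choose grid momenta $k_i,k_i'$ such that

$$-\sin k_i=\tfrac12+\tfrac{16i}w,\qquad-\sin k_i'=-\tfrac12+\tfrac{16i}w,$$

each up to an error of at most $2\pi/w$. These momenta are distinct because $16>4\pi$.

Divide each interval into blocks of size $w$. We use 64 rounds. Each round exchanges $w/64$ sites of every block in a left half with their translates by $s$. Let $V$ be block diagonal, sending the $i$th selected site of the block at $x$ to $\phi_{x,k_i}$ and its partner to $\phi_{x+s,k_i'}$. Put $t=l\lceil s/l\rceil$ and $Q=e^{-itH_0}V$. Both $Q$ and $Q^\dagger$ cost $O(s)$.

The two packets of a pair approach each other at speed $1+O(1/w)$. At time $t$ their centers differ by $O(\sqrt w)$ and lie at least $s/4-O(\sqrt w)$ from the ends of their interval. By (5), each of the orthonormal vectors

$$\psi_j=Q\,(|j\rangle-|j+s\rangle)/\sqrt2$$

is supported in an interval of length $5w$, up to a negligible error. The desired exchange is exactly

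$$Q^\dagger\exp\Big(i\pi\sum_j|\psi_j\rangle\langle\psi_j|\Big)Q .$$

Take two partitions of the chip into blocks of length $10w$, offset by $5w$. Assign each $\psi_j$ to a partition with a block containing its approximate support. The exponential splits into two commuting factors, one for each partition. Truncating the vectors in the exponent changes each factor negligibly and makes it block diagonal. By (4), each factor costs $O(s)$. ∎

### E. Gates close to the identity

The next lemma sets order $nd$ parameters using $O(d)$ sections.

**Lemma 5.** *Let $s\le d\le n$. For every Hermitian $A$ of bandwidth $d$ with $\|A\|\le d^{-6}$, there is a product $\Psi(A)$ of $O(d)$ sections, depending continuously on $A$, such that*

$$\Psi(A)=I-iA+O(d^{10}\|A\|^2)+O(n^{-19}).$$

*Proof.* Partition the chip into blocks whose lengths lie in $[w,2w)$, and place packets at the start of each block. Call a packet *positive* if its momentum is in $[\pi/6,\pi/3]$, and *negative* if it is in $[-\pi/3,-\pi/6]$. Each block has at least $w/32$ packets of each kind.

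*Step 1: coupling two packets.* Let $D(j,t)$ be a complex potential on $\mathbb Z$, where $t\in\mathbb Z$ labels the section. Its first-order effect in the interaction picture is

$$\mathcal L(D)=\sum_t\int_{lt}^{l(t+1)}e^{i\tau H}D(\cdot,t)e^{-i\tau H}d\tau .$$

Write $\hat Y(p,p')=\sum_{j,j'}e^{-ipj}Y_{jj'}e^{ip'j'}$. Then

$$\widehat{\mathcal L(D)}(p,p')=\sigma(\nu)\tilde D(q,\nu),\qquad\tilde D(q,\nu)=\sum_{j,t}D(j,t)e^{-iqj+i\nu lt}, \tag{6}$$

where

$$q=p-p',\qquad\nu=\cos p-\cos p'=-2\sin\tfrac{p+p'}2\,\sin\tfrac q2 .$$

On the square $(\pi/8,3\pi/8)\times(-3\pi/8,-\pi/8)$, the map $(p,p')\mapsto(q,\nu)$ is a diffeomorphism onto its image. The only other point of the torus with the same image as $(p,p')$ is $(\pi-p',\pi-p)$. There is no aliasing in $\nu$, since $|\nu|\le2<\pi/l$.

Let $Y=|\phi_{x,k}\rangle\langle\phi_{x',k'}|$, where the first packet is positive, the second is negative, and $|x-x'|=O(d)$. Fix a smooth cutoff $\zeta$, compactly supported in the square and equal to one near $[\pi/6,\pi/3]\times[-\pi/3,-\pi/6]$. Define $D$ by setting $\tilde D=\zeta\hat Y/\sigma$ on the image of the square and $\tilde D=0$ elsewhere.

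The function $(1-\zeta)\hat Y$ and its derivatives are negligible. Also, $\hat Y(\pi-p',\pi-p)$ is the transform of $SY^TS$. Equation (6) therefore gives

$$\mathcal L(D)=Y+SY^TS, \tag{7}$$

up to an error whose entries have a negligible absolute sum.

Fourier inversion expresses $D(j,t)$ as an oscillatory integral in $(q,\nu)$ with phase

$$q(j-x)-\nu lt+(x'-x)\,p'(q,\nu).$$

The amplitude has $r$th derivatives $O(w^{r+1})$, so $D=O(w)$ everywhere. Put $\rho=|j-x|+|t|$. Once $\rho$ exceeds a sufficiently large constant multiple of $d$, the gradient of the phase is at least a constant times $\rho$, while its higher derivatives are $O(d)$. Integration by parts then gives $D(j,t)=O(w(w/\rho)^r)$ for every $r$. Since $w/d\le w^{-1/2}$, this tail has a negligible sum.

We discard the tail and replace $D(\cdot,t)$ by $JD(\cdot,t)J^\dagger$. Because $JH=H_0J$ and the packets lie on the chip, (7) now holds on the chip up to a negligible error. The potential has size $O(w)$ and is supported where $|j-x|+|t|=O(d)$.

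*Step 2: superposition.* Let $Y$ be a linear combination of such terms with coefficients of modulus at most $\eta$. Form the same combination $D$ of their potentials, and apply the real potential $D+\bar D$. Only $O(d^2)$ terms affect each site, so this potential is $O(d^3\eta)$. It acts during a time interval $[-T,T]$ with $T=O(d)$.

Multiply its propagator on both sides by $e^{iTH_0}$. The result is the interaction-picture propagator, whose Dyson expansion is

$$I-i\big(Y+SY^TS+\text{h.c.}\big)+O(d^8\eta^2),$$

up to a negligible error.

*Step 3: removing the second term.* We have $S\bar\phi_{x,k}=\phi_{x,\pi-k}$. Let $Z$ be the block-diagonal reflection that negates precisely the span of the packets with momenta in $[2\pi/3,5\pi/6]$. Then $ZYZ=Y$ and $Z(SY^TS)Z=-SY^TS$. Run Step 2 twice with $Y/2$, conjugating one run by $Z$. The first-order generator of the product is $Y+Y^\dagger$.

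*Step 4: general $A$.* Let $E,E'$ be disjoint sets of sites, each with at most $w/32$ sites per block. A block-diagonal unitary sends $E$ to positive packets and $E'$ to negative packets. Conjugating by it, we obtain any Hermitian generator of bandwidth $O(d)$ whose entries connect $E$ to $E'$.

Divide the sites into 64 classes modulo 64. The preceding paragraph supplies all entries of $A$ between different classes. Lemma 3 supplies the diagonal of $A$.

It remains to obtain the off-diagonal entries within one class $E$. Pair each of its sites with a distinct site outside $E$ in the same block, and let $E'$ be the set of partners. For Hermitian $X$ of bandwidth $d$ on $E$, the generator $\left(\begin{smallmatrix}0&X\\X&0\end{smallmatrix}\right)$ on $E\cup E'$ is available. Hadamard gates on the pairs turn it into $X\oplus(-X)$. Conjugating further by $\Omega=\mathrm{diag}(e^{i\pi j/d})$ on $E$ gives $\Omega X\Omega^\dagger\oplus(-X)$.

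The difference of these two generators is supported on $E$ and has entries

$$X_{jj'}\big(1-e^{i\pi(j-j')/d}\big).$$

The factor in parentheses has modulus at least $2/d$ for $0<|j-j'|\le d$. We can therefore match the required entries with $\eta=O(d\|A\|)$.

Altogether we use $O(1)$ runs, each costing $O(d)$ by (4). Their potentials are $O(d^4\|A\|)=O(d^{-2})$, which is below $\delta$. Their first-order generators add to $A$, and the remainder is $O(d^{10}\|A\|^2)$. The weak potentials are linear in $A$, the diagonal gate is continuous in $A$, and all other controls are fixed. ∎

**Lemma 6.** *A unitary $G$ of bandwidth $2s$ with $\|G-I\|\le s^{-11}$ costs $O(s)$.*

*Proof.* More generally, suppose that a unitary $G$ is within $O(n^{-19})$ of a matrix $G_0$ of bandwidth $O(s)$. Suppose also that $\|G-I\|=O(s^{-\gamma})$, where $\gamma\ge11$ and $s^{-\gamma}\ge n^{-19}$.

Apply Lemma 5 to $A=i(G_0-G_0^\dagger)/2$. The residual $G'=G\Psi(A)^\dagger$ satisfies

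$$\|G'-I\|=O(s^{10-2\gamma}+n^{-19})=O(s^{-\gamma-1}+n^{-19}).$$

By (2), it is again within $O(n^{-19})$ of a matrix of bandwidth $O(s)$. Since $s$ is at least a fixed positive power of $n$, a bounded number of repetitions brings the residual within $O(n^{-19})$ of $I$. ∎

### F. Elimination with small rotations

Consider an interval of $2m$ sites, and number each half outward from the middle. The *graph* of an $m\times m$ matrix $X$ is the subspace of vectors $(v,Xv)$, with $v$ on the left half.

**Lemma 7.** *Let $m\ge B$ be a power of two and let $\|X\|\le1$. There is a unitary on the interval that maps the graph of $X$ onto the left half and costs $O(m+B\sqrt w)$. Any number of disjoint intervals of length $2m$ can be treated simultaneously at this cost.*

*Proof.* Apply Givens elimination to $\left(\begin{smallmatrix}I\\X\end{smallmatrix}\right)$. The rotation $G_{ab}$ acts on left row $a$ and right row $b$. It cancels the entry of right row $b$ in column $a$, keeping the pivot in left row $a$ positive. Its angle $\theta_{ab}\ge0$ satisfies

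$$\|G_{ab}-I\|\le\tan\theta_{ab}=|\text{entry}|/\text{pivot}.$$

Rotations on disjoint rows commute. Thus all orderings that are increasing in each of $a$ and $b$ give the same rotations and the same product. This product maps the graph onto the left half.

*Making the angles small.* Let $R,R'$ be independent block-diagonal unitaries with independent Haar-random blocks of size $B$. Before eliminating, apply $R^\dagger\oplus R'^\dagger$. This costs $O(B\sqrt w)$ and replaces $X$ by $X'=R'^\dagger XR$. We bound each angle in two ways.

First, eliminate column by column. The rotations for columns before $a$ leave left row $a$ untouched. They depend only on $R'$ and $Re_1,\dots,Re_{a-1}$. The pivot for $G_{ab}$ is at least one, and the entry to be cancelled is a linear function of $Re_a$. Hence

$$\tan\theta_{ab}\le|\langle\xi,Re_a\rangle|,\qquad\|\xi\|\le1, \tag{8}$$

with $\xi$ determined by $R'$ and the earlier columns of $R$.

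Second, eliminate row by row. Before right row $b$ is treated, the left rows form an upper triangular matrix $T$ with positive diagonal. By unitarity, $T^\dagger T$ equals $I$ plus the Gram matrix of the submatrix of $X'$ already eliminated, so $\|T^{-1}\|\le1$.

Multiplying on the right by $T^{-1}$ does not change the rotations for row $b$. Indeed, when $G_{ab}$ is applied, the columns before $a$ vanish in both rows involved. After this multiplication the pivots equal one, and each entry to be cancelled is its initial value times a product of cosines. Hence

$$\tan\theta_{ab}\le|(X'T^{-1})_{ba}|=|\langle R'e_b,\xi'\rangle|,\qquad\|\xi'\|\le1, \tag{9}$$

with $\xi'=XRT^{-1}e_a$ determined by $R$ and the earlier columns of $R'$.

Call an index *late* if it is among the last $\sqrt B$ indices of its block. If $a$ is not late, then $Re_a$ is conditionally uniform on the unit sphere of a subspace of dimension greater than $\sqrt B$. The right side of (8) then exceeds $n^{-1/9}$ with probability at most $(1-n^{-2/9})^{\sqrt B}$, which is negligible. The same applies to (9) if $b$ is not late. By a union bound, we can fix $R,R'$ so that

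$$\|G_{ab}-I\|\le n^{-1/9}\quad\text{unless both }a\text{ and }b\text{ are late}. \tag{10}$$

*Implementing the rotations.* Divide each half into groups of $s$ modes, and pass the left groups through the right groups. At step $i+j-1$, left group $i$ is adjacent to right group $j$. We apply their $s^2$ rotations and then exchange the two groups by Lemma 4. There are fewer than $2m/s$ steps. Afterwards we reverse the exchanges. The total cost of the exchanges is $O(m)$.

If two groups are not both late, then by (10) the product of their rotations is within $s^2n^{-1/9}\le s^{-11}$ of the identity. A step containing only such pairs costs $O(s)$ by Lemma 6.

Two late groups can meet only when the step number lies in one of at most $2\sqrt B/s$ residue classes modulo $B/s$. There are $O(m/(s\sqrt B))$ such steps. Each costs $O(s\sqrt w)$ by (4), so together they cost $O(m\sqrt{w/B})=O(m)$.

The schedule depends only on $m$, so disjoint intervals can share it. ∎

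## IV. Results

We now assemble these operations, remove the remaining error, and show that the scaling is optimal.

### A. Exact universality

**Theorem.** *For every $C>0$ and $\delta>0$ there is $l_0>0$ with the following property. For each $l\in(0,l_0]$ there is a constant $\kappa$ such that, for every $n\ge2$ and every integer $K\ge\kappa n$, every $U\in U(n)$ is exactly the transfer matrix of $K$ sections of length $l$ with Hamiltonians (1).*

*Proof.* Assume first that $n$ is large enough for Section III.

*Step 1: reduction to a power of two.* Let $N$ be the power of two with $n/2<N\le n$. Divide the sites into at most four consecutive groups of size $N/2$, with the last possibly smaller. Block QR elimination writes $U$ as a bounded number of unitaries, each acting on at most two adjacent groups. It therefore suffices to approximate a unitary on an interval of $N$ sites.

*Step 2: halving.* Let $W$ be a unitary on $2m$ sites, with $m\ge B$ a power of two. The cosine-sine decomposition gives

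$$W=L\,\mathcal R(\Theta)\,L',\qquad\mathcal R(\Theta)=\begin{pmatrix}\cos\Theta&-\sin\Theta\\\sin\Theta&\cos\Theta\end{pmatrix}.$$

Here $L,L'$ are unitaries preserving the two halves, and $\Theta$ is diagonal with entries in $[0,\pi/2]$.

The matrix $L\mathcal R(\Theta/2)$ maps the left half onto the graph of a matrix of norm at most one. Lemma 7 gives $Q_1$ such that $L''=Q_1L\mathcal R(\Theta/2)$ preserves the halves. Then $Q_1W=L''\mathcal R(\Theta/2)L'$. A second application gives $Q_2$ such that $Q_2Q_1W$ preserves the halves.

Start from the inverse of the target and repeat this for $m=N/2,N/4,\dots,B$, treating all blocks of a given size simultaneously. Invert the remaining blocks of size $B$ using (4). The product of all these operations is the target. The number of sections is

$$\sum_mO(m+B\sqrt w)=O(n+B\sqrt w\log n)=O(n).$$

There are $O(n)$ operations, each with error $O(n^{-19})$. We obtain a product $\tilde U$ of $O(n)$ sections with $\|\tilde U-U\|=O(n^{-18})$.

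*Step 3: exact correction.* Apply Lemma 5 with $d=n$ on the ball of Hermitian matrices $\|A\|\le r=n^{-12}$. The map $\Phi(A)=i\log\Psi(A)$ is continuous on this ball and satisfies

$$\|\Phi(A)-A\|=O(n^{-14})\le r/2 .$$

Also, $A_0=i\log(U\tilde U^\dagger)$ has norm at most $r/2$. Thus $A\mapsto A-\Phi(A)+A_0$ maps the ball into itself. By Brouwer's theorem it has a fixed point $A_*$. Then $\Phi(A_*)=A_0$, which means

$$\Psi(A_*)\,\tilde U=U .$$

The correction adds $O(n)$ sections.

*Step 4: the remaining values of $n$.* Fix one of the finitely many smaller $n$. By Lemma 3 and [2], every unitary can be approximated within any $\epsilon$ by a number of sections independent of the target.

Choose unitaries $V_i$ such that the $n^2$ matrices $V_i|1\rangle\langle1|V_i^\dagger$ form a basis of the Hermitian matrices. Let $t_i(A)$ be the coordinates of $A$ in this basis. Implementing $\prod_iV_ie^{-it_i(A)|1\rangle\langle1|}V_i^\dagger$ by Lemma 3 gives a continuous family

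$$\Psi(A)=I-iA+O_n(\|A\|^2+\epsilon).$$

Step 3 applies once $r$, and then $\epsilon$, are chosen small enough. We enlarge $\kappa$ to cover these cases.

For each $n$, we have used a number of sections that is at most $\kappa n$ and independent of $U$. For larger $K$, set $D=0$ in the extra sections and absorb their known product in the target. ∎

### B. Lower bounds

The following elementary bounds hold even with much more freedom than the theorem uses.

**Proposition.** *Allow each section an arbitrary length and an arbitrary real symmetric tridiagonal Hamiltonian.*

1. *A universal cascade has $K\ge n^2/(2n-1)>n/2$ sections.*
2. *If all couplings have modulus at most $C_{\max}$, then any cascade that transfers all the light from waveguide $1$ to waveguide $n$ has length at least $(n-1)/(4eC_{\max})$.*
3. *If a single section with nonzero couplings maps $|n\rangle$ to a multiple of itself, then it is a multiple of the identity.*

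*Proof.* For the first claim, absorb the length of each section in its Hamiltonian. The transfer matrix is then a smooth function of $K(2n-1)$ real parameters. Its image has measure zero if this number is less than $\dim U(n)=n^2$.

For the second, let $T$ be the total length. The expansion leading to (2) gives

$$|\langle n|U|1\rangle|\le\sum_{m\ge n-1}\frac{(2C_{\max}T)^m}{m!}.$$

If $T<(n-1)/(4eC_{\max})$, the $m$th term is less than $2^{-m}$, so the sum is less than one.

For the third, let $H_1$ be the Hamiltonian of the section. The vectors $H_1^k|n\rangle$, $0\le k<n$, span $\mathbb C^n$ because the couplings are nonzero. The section commutes with $H_1$, so it acts on all of them by the same scalar. ∎

### C. Discussion

The theorem and the first two bounds show that the minimum number of sections and the minimum length of a universal array are both $\Theta(n)$. The table compares this with the earlier theorem for the same architecture.

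| | Ref. [9] | This work |
|---|---|---|
| Error | $\epsilon>0$ | $0$ |
| Sections | $O(n^6/\epsilon)$ | $O(n)$, optimal order |
| Section lengths | depend on $n$ and $\epsilon$ | equal and independent of $n$ |
| Total length | set by recurrence times | $O(n)$, optimal order |
| Couplings | tuned | fixed |
| Tuning range | any positive values | any fixed $\delta>0$ |

These results also address the question in [6]. By the third bound, the exchange $X_{12}$ attempted there is impossible in a single tridiagonal section with nonzero couplings, even up to phases at the ports. A better optimizer could not have realized it exactly. With a linear number of sections, the voltage limit excludes no gate.

The theorem has three limitations. First, we have not estimated $l_0$ or $\kappa$, and the scales $w$ and $s$ separate only at extremely large $n$. The construction establishes a scaling law and is not a fabrication recipe. Second, the final correction is shown to exist by a fixed-point argument, and we give no bound on the effort needed to compute it. Third, the model (1) is assumed to be exact, so loss, electrical drift and longer-range couplings are not covered.

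## V. Conclusion

We proved that a continuously coupled waveguide array implements every $n$-mode unitary exactly with $O(n)$ identical sections, for any fixed positive tuning range. The number of sections and the length match their lower bounds up to constants. The proof uses a sublinear number of accurate layers to organize free propagation and weak control, which do most of the work.

Several questions remain. The main one is the best value of $\kappa$ and its dependence on $\delta/C$. It would also be useful to have an explicit admissible section length, and to extend the result to nonuniform and longer-range couplings. That extension would allow the guarantee to be applied to Hamiltonians learned from a fabricated chip.

## Appendix A: Proof of Lemma 1

We use the discrete nonlinear Fourier transform, known in pulse design as the Shinnar-Le Roux transform [17]. Lowering the peak amplitude by a nonlinear spectral phase is an established technique [18]. The linear system in Step 2 is a form of the one in [19], and we derive it for completeness. What we need in addition is that the peak amplitude tends to zero while the inversion stays uniform, including at $\omega=0$.

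*Step 1: a sequence of rotations.* For a Laurent polynomial $h$ with real coefficients, write $h^*(z)=h(1/z)$. On the unit circle $z=e^{i\vartheta}$, this is the complex conjugate of $h$. Fix $0<c<\min(1,\epsilon_0/4)$ and let

$$V_N(z)=e^{N(z-z^{-1})/2}=e^{iN\sin\vartheta}.$$

Let $b$ be the truncation of $\sqrt{1-c^2}\,V_N$ to the powers $z^{-m},\dots,z^m$. As $m\to\infty$ with $N$ fixed, $1-bb^*\to c^2$ uniformly on an annulus around the circle.

For large $m$, the Fejér-Riesz theorem gives a real polynomial $a^*$, without zeros in the closed unit disk, such that $a^*(0)>0$ and $aa^*+bb^*=1$. The function $\log a^*$ consists of the positive powers of $\log(1-bb^*)$ and half its constant term. Hence, uniformly on the circle,

$$a\to c,\qquad R:=b/a\to\rho V_N,\qquad\rho=\sqrt{1-c^2}/c .$$

There are angles $\theta_k\in(-\pi/2,\pi/2)$ such that

$$G:=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}=g_{-m}\cdots g_m,\qquad g_k=\begin{pmatrix}\cos\theta_k&z^k\sin\theta_k\\-z^{-k}\sin\theta_k&\cos\theta_k\end{pmatrix}. \tag{A1}$$

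To see this, suppose that $b$ contains only the powers $k,\dots,m$. Then $aa^*=1-bb^*$ forces $\deg a^*\le m-k$. Choose $\tan\theta_k$ to be the coefficient of $z^k$ in $b$ divided by $a^*(0)$. Multiplication on the left by $g_k^{-1}$ removes that coefficient and keeps $a^*$ a polynomial with positive constant term. The process ends with $b=0$ and $a^*=1$.

From (A1), $a^*(0)=\prod_k\cos\theta_k$. Thus, for large $m$,

$$\sum_k\theta_k^2\le-2\log a^*(0)\le2\log(2/c). \tag{A2}$$

*Step 2: a bound on each angle.* Write $G=G_-G_+$ with $G_+=g_k\cdots g_m$, and denote the corresponding entries by $a_\pm,b_\pm$. Induction on the number of factors gives the following facts:

- $a_\pm^*$ are polynomials in $z$.
- $b_-$ has only powers below $k$, and $b_+$ has only powers at least $k$.
- With $\lambda=a_+^*(0)$, the coefficient of $z^k$ in $b_+$ is $\lambda\tan\theta_k$.
- $a^*(0)=\lambda\,a_-^*(0)$, so $\lambda\ge a^*(0)$.

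The identity $G_-=GG_+^{-1}$ gives

$$b_-/a=Ra_+-b_+,\qquad a_-^*/a^*=a_++\bar Rb_+ .$$

On $L^2$ of the circle, let $Q_k$ project onto the powers at least $k$, and let $\Pi$ project onto the powers at most zero. Since $a^*$ has no zeros in the closed disk, $b_-/a$ has only powers below $k$. Likewise, $a_-^*/a^*$ has only nonnegative powers, with constant term $1/\lambda$. Projecting the two identities gives

$$b_+=Q_kRa_+,\qquad(I+\Pi\bar RQ_kR\Pi)\,a_+=1/\lambda .$$

Therefore

$$|\tan\theta_k|\le a^*(0)^{-2}\,\big|\big\langle z^k,\;R\,(I+\Pi\bar RQ_kR\Pi)^{-1}1\big\rangle\big| .$$

The inverse has norm at most one. As $m\to\infty$, the right side therefore converges uniformly in $k$ to $\rho c^{-2}|\langle z^k,V_Ny_{N,k}\rangle|$, where

$$y_{N,k}=(I+\rho^2\Pi E_{N,k}\Pi)^{-1}1,\qquad E_{N,k}=\bar V_NQ_kV_N .$$

*Step 3: the angles tend to zero.* We claim that

$$\sup_k|\langle z^k,V_Ny_{N,k}\rangle|\to0\qquad(N\to\infty).$$

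It suffices to prove convergence along every sequence with $N\to\infty$ and $k/N\to x\in[-\infty,\infty]$. Since $\bar V_N(-i\partial_\vartheta)V_N=-i\partial_\vartheta+N\cos\vartheta$, the operator $E_{N,k}$ is the spectral projection onto $[0,\infty)$ of

$$\cos\vartheta-\frac iN\partial_\vartheta-\frac kN .$$

For finite $x$, these operators converge to multiplication by $\cos\vartheta-x$ on the trigonometric polynomials, which form a common core. Convergence on a common core implies strong resolvent convergence. This in turn implies strong convergence of the spectral projections of any interval whose endpoints are not eigenvalues of the limit [20].

Our limit is bounded and has no eigenvalues. Hence both $E_{N,k}$ and $E_{N,k+1}$ converge strongly to multiplication by the indicator of $\{\cos\vartheta\ge x\}$. The cases $x=\pm\infty$ follow by monotonicity in $k$.

Consequently $y_{N,k}$ converges in norm to some $y$. Moreover,

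$$|\langle z^k,V_Ny\rangle|^2=\langle y,(E_{N,k}-E_{N,k+1})y\rangle\to0 .$$

This proves the claim. Taking $N$ large and then $m$ large, we can make $\max_k|\theta_k|$ arbitrarily small while retaining (A2) and $|a|\le2c$.

*Step 4: bounded controls.* Consider instantaneous rotations $e^{-i\theta_k\sigma_x}$ at times $-k$, under the drift $\omega\sigma_z$. In the interaction picture their product is (A1) with $z=e^{-2i\omega}$, up to conjugation by a constant diagonal unitary. The $(1,1)$ entry of the propagator therefore has modulus at most $2c$ for every $\omega$.

Replace each rotation by a rectangular pulse of height $\pm\delta$ and duration $|\theta_k|/\delta$, centered at the same time. The pulses do not overlap when the angles are small. The error of the symmetric splitting is $O_\delta(|\theta_k|^3)$, uniformly for $|\omega|\le1$. By (A2), the total error is $O_{\delta,c}(\max_k|\theta_k|)$, which we make smaller than $c$.

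We now have a fixed, compactly supported step function $u$ with $|u|\le\delta$. For every sufficiently small $l$, it is within $c$ in $L^1$ of a function with the same bound that is constant on a grid of spacing $l$. This replacement changes the propagator by at most $c$. The resulting product of sections satisfies $|P_{11}(\omega)|\le4c\le\epsilon_0$ for all $\omega\in[-1,1]$. ∎
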